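\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
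\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Lusztig sheaves and mixed tensor products]{Lusztig sheaves and canonical bases of mixed tensor products in the symmetrizable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan, Wu and Xiao used Lusztig sheaves on framed quivers with an automorphism to realize, up to signs, the canonical basis of a tensor product of two integrable highest weight modules over a symmetrizable quantum group. We extend this realization to any number of lowest weight modules followed by any number of highest weight modules, and we remove the signs. For an indecomposable Cartan matrix of infinite type, we show that no other order of the factors admits a canonical basis. We also realize the canonical basis of the modified quantum group. In the symmetric case this says that the indecomposable $1$-morphisms of the Khovanov--Lauda--Rouquier $2$-category of a quiver, in characteristic zero, give Lusztig's canonical basis in every Kac--Moody type. Webster had proved this in finite type.
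\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Quantum groups and canonical bases}\label{sec:qg}
Let $C=(c_{ij})_{i,j\in I'}$ be a symmetrizable generalized Cartan matrix, and choose positive integers $s_i$ such that $i\cdot j=s_ic_{ij}$ is symmetric. We use the conventions of \cite{Lu} for the quantum group $\bfU$ over $\bbQ(v)$. In particular
\[
\Delta(E_i)=E_i\otimes1+\tilde K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes\tilde K_{-i}+1\otimes F_i .
\]
Everything below depends on a weight $\zeta$ only through the integers $\zeta_i=\langle i,\zeta\rangle$, so we take $\bbZ^{I'}$ as the weight lattice. Put $\cA=\bbZ[v,v^{-1}]$. The algebra $\bff$ has generators $\theta_i$, a degree $|x|\in\bbN[I']$ and a canonical basis $\bfB$, and $x\mapsto x^\pm$ identifies it with $\bfU^\pm$. The modified quantum group $\dot\bfU$ has the canonical basis $\dot\bfB=\{b_1\diamond_\zeta b_2\}$, where $b_1,b_2\in\bfB$ and $\zeta$ is a weight.

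For dominant $\lambda$, let $L(\lambda)$ be the simple module with highest weight vector $\eta_\lambda$, and let $L^-(\lambda)$ be the simple module with lowest weight vector $\xi_\lambda$ of weight $-\lambda$. We study the mixed tensor products
\begin{equation}\label{eq:T}
T=L^-(\lambda^m)\otimes\cdots\otimes L^-(\lambda^1)\otimes L(\mu^1)\otimes\cdots\otimes L(\mu^n),\qquad m,n\geq0,\quad m+n\geq1.
\end{equation}
The quasi-$R$-matrix $\Theta=\sum_\nu\Theta_\nu$, with $\Theta_\nu\in\bfU^-_\nu\otimes\bfU^+_\nu$, defines an antilinear involution $\Psi$ of $T$. It is obtained from the bar involutions of the factors by the rule $\Psi_{M\otimes M'}=\Theta\circ(\Psi_M\otimes\Psi_{M'})$, with any bracketing. By a \emph{pure tensor} we mean a tensor product of canonical basis elements of the factors. By Lusztig \cite{Lu92} and Bao--Wang \cite{BW}, each pure tensor is congruent to a unique $\Psi$-fixed vector modulo the $v^{-1}\bbZ[v^{-1}]$-span of the pure tensors. These vectors form the canonical basis $\bfB(T)$. Their $\cA$-span is denoted by ${}_\cA T$.

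\subsection{Quivers with automorphisms}
Choose a finite quiver $Q$ without loops, with vertex set $I$, and an admissible automorphism $a$ of order $o$ which gives rise to $C$ \cite[14.1]{Lu}. Thus $I'$ is the set of $a$-orbits $\underline i\subset I$, the orbit $\underline i$ has $s_{\underline i}$ elements, no edge joins two vertices of one orbit, and $-\underline i\cdot\underline j$ edges join two distinct orbits. Weights of $\bfU$ are the $a$-invariant elements of $\bbZ^I$. A subscript $Q$, as in $\bfB_Q$, $\dot\bfU_Q$ or $T_Q$, refers to the symmetric quantum group obtained by forgetting $a$.

Lusztig attaches to a category $\cC$ with a periodic functor $a^*$ a category $\widetilde\cC$ of pairs $(A,\phi)$, where $\phi:a^*A\to A$. Its Grothendieck group $\cK(\cC)$ is a module over $\cO'=\bbZ[\epsilon][v,v^{-1}]$, where $\epsilon$ is a primitive $o$-th root of unity. For the category $\cQ$ of Lusztig sheaves one has $\cK(\cQ)\cong\cO'\otimes_\cA{}_\cA\bff$. Each $b\in\bfB$ is the class of a pair $(\cL_b,\phi_b)$ with $\cL_b$ a simple perverse sheaf.

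\subsection{Earlier realizations}
In the symmetric case, the modules \eqref{eq:T} with $m=0$ and their canonical bases were realized by sheaves in the work of Zheng \cite{Z}, Li \cite{Li}, Fang--Lan--Xiao \cite{FLX} and Fang--Lan \cite{FL1}. Lan, Wu and Xiao \cite{LWX} treated the symmetrizable case by applying periodic functors to localizations of Lusztig sheaves. They obtain the modules with $m=0$. For $n\leq2$ they identify the self-dual simple objects with the signed basis $\bfB(T)\cup-\bfB(T)$.

Webster \cite{W1,W2} categorified all the modules \eqref{eq:T} by means of the $2$-category $\cU$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{R1}. He identified the indecomposable objects with the canonical basis when $C$ is symmetric and $m=0$. For $\dot\bfU$ he did so in simply laced finite type. In general type, Lee \cite{Lee} recently showed that the indecomposable objects have the expected crystal structure, over any field. This does not determine their classes. McNamara \cite{Mc} developed periodic functors for the KLR algebras, which categorify $\bff$.

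On the algebraic side, Fang and He \cite{FH1,FH2} approximate $L^-(\lambda)\otimes L(\mu)$ by means of Demazure submodules, and relate the approximations to the algebra $\bff$ of a larger quiver. With this thickening method they proved Lusztig's positivity conjecture for $\dot\bfB$ in symmetric type \cite{FH2,FH3}.

\subsection{Realization of mixed tensor products and of the modified quantum group}
Let $Q^\sharp$ be the quiver obtained from $Q$ by attaching one framing vertex for each factor of $T$.

\begin{theorem}\label{thm:A}
Let $C$ be any symmetrizable generalized Cartan matrix and let $T$ be any module \eqref{eq:T}. The category $\cX$ of Definition \ref{def:X} has the following properties.
\begin{enumerate}
\item[(a)] The functors $\cE^{(t)}_{\underline i}$ and $\cF^{(t)}_{\underline i}$ make $\cK(\cX)$ a module isomorphic to $\cO'\otimes_\cA{}_\cA T$.
\item[(b)] Each $c\in\bfB(T)$ is the class of a pair $(P_c,\phi_c)$. The map $c\mapsto P_c$ is a bijection onto the $a^*$-stable indecomposable objects of $\cX$, taken up to isomorphism and shift.
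\item[(c)] There are full subcategories $\cQ_r$ of the category of Lusztig sheaves for $Q^\sharp$, and full functors $\Phi_r:\cQ_r\to\cX$ $(r\geq0)$ commuting with $a^*$, whose essential images increase and exhaust $\cX$. For each $c$ and all large $r$, the pair $(P_c,\phi_c)$ is the image under $\Phi_r$ of one of Lusztig's pairs $(\cL_b,\phi_b)$.
\end{enumerate}
\end{theorem}

For $m=0$ we deduce that the localization of \cite{LWX} realizes the canonical basis itself, for any number of factors (Corollary \ref{cor:LWX}). The category $\cX$ is defined through $\cU$, on the model of \cite{W1}. Part (c) exhibits it as a union of quotients of categories of Lusztig sheaves. We do not describe the kernels of the $\Phi_r$ by support conditions.

The main step is the following theorem. Here $\cU$ is the $2$-category of the quiver $Q$ over $\overline{\bbQ}_l$, recalled in Section \ref{sec:U}.

\begin{theorem}\label{thm:B}
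\begin{enumerate}
\item[(a)] The classes of the indecomposable $1$-morphisms of $\cU$ are exactly the elements $v^db$ with $d\in\bbZ$ and $b\in\dot\bfB_Q$.
\item[(b)] There is an algebra isomorphism $\gamma:\cO'\otimes_\cA{}_\cA\dot\bfU\to\cK(\cU)$. For $b\in\dot\bfB$, the element $\gamma(b)$ is the class of a pair $(P_b,\phi_b)$. The map $b\mapsto P_b$ is a bijection onto the $a^*$-stable indecomposable $1$-morphisms, taken up to isomorphism and shift.
\end{enumerate}
\end{theorem}

The idea of combining a framing vertex with Demazure submodules is due to Fang and He. We lift it to categories by proving two things. Lusztig sheaves act on an extremal object through a \emph{full} functor (Lemma \ref{lem:full}), and a sufficiently large framing preserves indecomposable $1$-morphisms (Lemma \ref{lem:stable}). Theorem \ref{thm:B} gives another proof of the positivity theorem of \cite{FH3}. In the symmetrizable case it expresses the structure constants as traces (Corollary \ref{cor:trace}).

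The range of Theorem \ref{thm:A} is optimal. Suppose that $C$ is indecomposable. In finite type every lowest weight module is a highest weight module, so the theorem covers every order of the factors. In infinite type, Theorem \ref{thm:order} shows that a tensor product of nontrivial simple integrable highest and lowest weight modules has a canonical basis only if it is of the form \eqref{eq:T}.

\subsection{Organization of the paper}
Section 2 recalls $\cQ$ and $\cU$ and proves the two categorical lemmas. Section 3 introduces the automorphism and proves the commutation relations. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 4. Section 5 treats structure constants and the order of the factors.

\section{The categories $\cQ$ and $\cU$ and the functors $\cE_i$, $\cF_i$}

The automorphism plays no role in this section. Put $\Bbbk=\overline{\bbQ}_l$. Our categories are $\Bbbk$-linear, additive and idempotent complete, with a shift $[1]$ which acts as $v$ on the split Grothendieck group $K_0$. The spaces $\Hom^\bullet(A,B)=\bigoplus_d\Hom(A,B[d])$ are bounded below and finite-dimensional in each degree. Hence these categories, and their quotients by graded ideals, are Krull--Schmidt.

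Since indecomposable objects have local endomorphism rings, a full functor sends an indecomposable object to an indecomposable object or to zero. Moreover, two indecomposable objects with isomorphic nonzero images are isomorphic.

\subsection{Lusztig's sheaves}
For a word $\mathbf i$ in $I$, let $\cL_{\mathbf i}$ be Lusztig's flag complex on the space of representations of $Q$ on the corresponding graded space $\bfV$ \cite[9.1]{Lu}. It is the direct image of the shifted constant sheaf on the variety $\mathrm{Fl}_{\mathbf i}$ of representations with a stable flag of type $\mathbf i$. The category $\cQ$ consists of the finite sums of shifts of summands of the $\cL_{\mathbf i}$, in the $G_\bfV$-equivariant derived categories.

Let $h_{ij}$ be the number of arrows from $i$ to $j$. Consider the KLR algebras defined by the polynomials
\begin{equation}\label{eq:par}
(-1)^{h_{ij}}(u-w)^{h_{ij}+h_{ji}}\qquad(i\neq j).
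\end{equation}
They are the morphism spaces of a monoidal category whose objects are the words in $I$. Let $\cH$ be its graded additive Karoubi envelope. By \cite[Theorem 3.6]{VV}, see also \cite{R2}, there is an equivalence $\cQ\simeq\cH$ sending $\cL_{\mathbf i}$ to $\mathbf i$. We identify the two categories.

\subsection{The $2$-category}\label{sec:U}
Let $\cU$ be the graded additive Karoubi envelope of the Kac--Moody $2$-category with parameters \eqref{eq:par}. The definitions of \cite{KL} and \cite{R1} agree by \cite{Br}. The objects are the weights $\zeta\in\bbZ^I$. The $1$-morphisms are generated by $\cE_i1_\zeta$ and $\cF_i1_\zeta$, and the $2$-morphisms are string diagrams built from dots, crossings, cups and caps. We write $\cU1_\zeta$ for the category of $1$-morphisms with source $\zeta$. We need the following facts.

\smallskip\noindent
(U1) The $1$-morphisms $\cE_i$ and $\cF_i$ are biadjoint up to shifts, and so are their divided powers. The cup $1_\zeta\to\cE_i\cF_i1_\zeta$ and the cap $\cE_i\cF_i1_\zeta\to1_\zeta$ have degree $1-\zeta_i$. For $i\ne j$ the sideways crossing is an isomorphism $\cE_i\cF_j1_\zeta\cong\cF_j\cE_i1_\zeta$. For $\zeta_i\geq0$ there is an isomorphism
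\begin{equation}\label{eq:sl2}
\cE_i\cF_i1_\zeta\cong\cF_i\cE_i1_\zeta\oplus\bigoplus_{t=0}^{\zeta_i-1}1_\zeta[\zeta_i-1-2t],
\end{equation}
and there is a symmetric one for $\zeta_i\leq0$. They are given by diagrams which carry only the label $i$ and depend only on $\zeta_i$. The KLR algebras act on words in the $\cE_i$ and on words in the $\cF_i$. This gives functors $\cQ\to\cU1_\zeta$, written $\cL\mapsto\cL^\pm1_\zeta$.

\smallskip\noindent
(U2) The algebra $\Pi_\zeta=\End^\bullet(1_\zeta)$ is a polynomial ring on bubbles, one for each $i\in I$ and each positive even degree. Let $A,B\in\cU1_\zeta$ be words. For each matching of their letters compatible with labels and orientations, choose a diagram with the least number of crossings, and a point on each strand. These diagrams, with any numbers of dots at the chosen points, form a $\Pi_\zeta$-basis of $\Hom^\bullet(A,B)$.

\smallskip\noindent
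(U3) The natural map ${}_\cA\dot\bfU_Q\to K_0(\cU)$ is an isomorphism.

\smallskip
For (U1) see \cite{KL,Br}. Statement (U2) is the nondegeneracy condition of \cite{KL}, where it is shown to imply (U3). Both hold for every Cartan datum by \cite[Theorem A]{W2}.

\subsection{Cyclic quotients and full objects}
Let $\kappa$ be a weight and let $\mathcal D$ be a set of objects of $\cU1_\kappa$. The \emph{cyclic quotient killing} $\mathcal D$ is obtained from $\cU1_\kappa$ by dividing out all multiples of $\Pi_\kappa^{>0}$ and all morphisms which factor through sums of objects $AD$, with $A\in\cU$ and $D\in\mathcal D$. The $2$-category $\cU$ acts on it from the left. We write $\one$ for the image of $1_\kappa$.

An endomorphism of degree zero which lies in $\End^\bullet(P)\Pi_\kappa^{>0}$ is nilpotent, because $\Pi_\kappa$ is central and $\End^\bullet(P)$ is bounded below. Therefore
\begin{equation}\label{eq:die}
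\text{an indecomposable object becomes zero if and only if it is a summand of some }AD.
\end{equation}

\begin{definition}
An object $P$ of weight $\zeta$ in a cyclic quotient $\cY$ is \emph{full} if $\End^\bullet(P)$ is spanned by the identity and the functor $\cU1_\zeta\to\cY$, $A\mapsto AP$, is full.
\end{definition}

The object $\one$ is full by construction.

\begin{lemma}\label{lem:full}
Let $P$ be a full object of weight $\zeta$.
\begin{enumerate}
\item[(a)] The functor $\cQ\to\cY$, $\cL\mapsto\cL^-P$, is full.
\item[(b)] If $\cF_iP=0$ and $t=-\zeta_i\geq0$, then $\cE_i^{(t+1)}P=0$, the object $P'=\cE_i^{(t)}P$ is full, and $\cF_i^{(t)}P'\cong P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (U2), the morphisms between two words in the $\cF_i$ are spanned over $\Pi_\zeta$ by the KLR algebra. The ideal $\Pi_\zeta^{>0}$ acts by zero on $P$.

(b) We omit the index $i$ and put $\zeta'=\zeta+t\alpha_i$. By (U3) and the Krull--Schmidt property, the commutation formulas \cite[23.1.3]{Lu} give
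\begin{gather*}
\cE^{(t+2)}\cF1_\zeta\cong\cF\cE^{(t+2)}1_\zeta\oplus\cE^{(t+1)}1_\zeta,\\
\cF^{(t)}\cE^{(t)}1_\zeta\cong1_\zeta\oplus D,\qquad
\cE^{(t)}\cF^{(t)}1_{\zeta'}\cong1_{\zeta'}\oplus D'.
\end{gather*}
Here $D$ is a sum of shifts of the $\cE^{(k)}\cF^{(k)}1_\zeta$, and $D'$ is a sum of shifts of the $\cF^{(k)}\cE^{(k)}1_{\zeta'}$, with $k\geq1$.

The first isomorphism gives $\cE^{(t+1)}P=0$, so $\cE P'=0$ and $D'P'=0$. The second gives $\cF^{(t)}P'\cong P$. By adjunction $\End^\bullet(P')$ has the same dimension as $\End^\bullet(P)$, so it is spanned by the identity. The third isomorphism provides a $2$-morphism $j:1_{\zeta'}\to\cE^{(t)}\cF^{(t)}1_{\zeta'}$ whose value $j_{P'}$ at $P'$ is invertible.

Let $f:P'\to AP'$ be homogeneous. Since $P$ is full, $f=g_P$ for some $g:\cE^{(t)}1_\zeta\to A\cE^{(t)}1_\zeta$. Let $u:1_\zeta\to\cF^{(t)}\cE^{(t)}1_\zeta$ be the unit of adjunction. Then
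\[
g=(h\,\cE^{(t)})\circ(\cE^{(t)}u)\quad\text{for some } h:\cE^{(t)}\cF^{(t)}1_{\zeta'}\to A .
\]
Thus $f=h_{P'}\circ e$ for a morphism $e:P'\to\cE^{(t)}\cF^{(t)}P'$. The endomorphism $j_{P'}^{-1}\circ e$ of $P'$ is a scalar $z$. Hence $f$ is the value at $P'$ of the $2$-morphism $z\,h\circ j$. Finally, a morphism $BP'\to AP'$ is reduced to this case by means of the right adjoint of $B$.
\end{proof}

\subsection{Framings}
Let $\mu\in\bbN^I$. To \emph{attach a vertex $q$ of type $\mu$} is to add one vertex $q$ and $\mu_i$ arrows $i\to q$ for each $i$, as in \cite{CB}. A superscript $\sharp$ refers to the enlarged quiver. We extend weights by zero at the new vertex, and $\varpi_q$ denotes its fundamental weight. Note that $\langle i,\alpha_q\rangle=-\mu_i$. If $\mu$ is $a$-invariant, then $a$ extends to an admissible automorphism of order $o$ which fixes $q$.

Fix $\zeta\in\bbZ^I$, and let $\lambda,\mu\in\bbN^I$ satisfy $\mu-\lambda=\zeta$. Attach a vertex $q$ of type $\mu$ and put $\kappa=\varpi_q-\lambda$. Let $\cZ_\lambda$ be the cyclic quotient of $\cU^\sharp1_\kappa$ killing $\cF_i1_\kappa$ for all $i\in I$. The weight of $\cF_q\one$ restricts to $\zeta$ on $I$, so there is a functor
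\[
G_\lambda:\cU1_\zeta\to\cZ_\lambda,\qquad A\mapsto A\cF_q\one .
\]

\begin{lemma}\label{lem:stable}
Let $S$ be a finite set of indecomposable objects of $\cU1_\zeta$, no two of which are isomorphic up to shift. If all $\lambda_i$ are large, then the objects $G_\lambda(P)$, $P\in S$, are nonzero and indecomposable, and no two of them are isomorphic up to shift.
\end{lemma}

\begin{proof}
Let $A,B\in\cU1_\zeta$ be words. In the basis (U2) for the morphisms $A\cF_q1_\kappa\to B\cF_q1_\kappa$, the strand labelled $q$ lies to the right of the other strands and crosses none of them. By the bubble slide relations, $\End^\bullet(\cF_q1_\kappa)$ is the polynomial ring on the dot and the bubbles to the left of the strand. Hence
\begin{equation}\label{eq:tensor}
\Hom^\bullet_{\cU^\sharp}(A\cF_q1_\kappa,B\cF_q1_\kappa)=\Hom^\bullet_\cU(A,B)\otimes Z,
\end{equation}
where $Z$ is the polynomial ring on that dot and the bubbles labelled $q$. This identity is compatible with composition, and it extends to all $A,B\in\cU1_\zeta$.

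The generators of $Z$ have positive degree. Setting them to zero gives a surjection $\End(P\cF_q1_\kappa)\to\End(P)$ with nilpotent kernel, and it takes isomorphisms to isomorphisms. So the objects $P\cF_q1_\kappa$, $P\in S$, are indecomposable and distinct up to shift. It remains to show that they are nonzero in $\cZ_\lambda$.

Suppose that $A=P\cF_q1_\kappa$ becomes zero. By \eqref{eq:die} its identity factors as $A\to D\cF_i1_\kappa\to A$ for some $D$ and some $i\in I$. By the two adjunctions, these maps correspond to maps $A\cE_i\to D\to A\cE_i$. Let $h$ be their composite. Then
\[
\mathrm{id}_A=(A\,\mathrm{cap})\circ(h\,\cF_i)\circ(A\,\mathrm{cup}).
\]
The cup and the cap both have degree $1-\kappa_i=1+\lambda_i$. So $h$ is a nonzero endomorphism of $A\cE_i$ of degree $-2-2\lambda_i$.

On the other hand $\cF_q\cE_i\cong\cE_i\cF_q$. Applying \eqref{eq:tensor} at the weight $\kappa-\alpha_i$ gives
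\[
\End^\bullet(A\cE_i)\cong\End^\bullet_\cU(P\cE_i1_{\zeta-\alpha_i})\otimes Z.
\]
The lowest degree of this space does not depend on $\lambda$. This is a contradiction when $\lambda_i$ is large.
\end{proof}

\section{The category $\widetilde\cU$ and the functors $\cE^{(t)}_{\underline i}$, $\cF^{(t)}_{\underline i}$}

\subsection{Periodic functors}
We follow \cite[Chapter 11]{Lu}. Let $a^*$ be a functor on $\cC$ which commutes with shifts and satisfies $(a^*)^o=\mathrm{id}$. An object of $\widetilde\cC$ is a pair $(A,\phi)$, where $\phi:a^*A\to A$ is an isomorphism whose $o$-fold composite is the identity. A pair is \emph{traceless} if $A\cong B\oplus a^*B\oplus\dots\oplus(a^*)^{t-1}B$, where $t\geq2$ divides $o$, and $\phi$ permutes these summands cyclically.

The group $\cK(\cC)$ is the $\cO'$-module generated by the classes of pairs. The relations say that classes are additive, that $[1]$ acts as $v$, that $[(A,\epsilon\phi)]=\epsilon[(A,\phi)]$, and that traceless pairs have class zero. For $o=1$ it is $K_0(\cC)$.

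\begin{lemma}\label{lem:basis}
Every indecomposable $P$ with $a^*P\cong P$ underlies a pair $(P,\phi_P)$. One such pair for each $P$, up to isomorphism and shift, gives an $\cO'$-basis of $\cK(\cC)$. A pair with indecomposable underlying object is determined up to isomorphism by its class.
\end{lemma}

\begin{proof}
Let $P$ be indecomposable, and let $t\geq1$ be minimal such that there is an isomorphism $\phi:(a^*)^tP\to P$. Its $(o/t)$-fold composite $u$ is a unit of the local algebra $\End(P)$. After multiplying $\phi$ by an $(o/t)$-th root of $u^{-1}$ in $\Bbbk[u]$, we have $u=1$. For $t=1$ this gives $\phi_P$. For $t>1$ it gives a traceless pair.

The quotient $\cC_0$ of $\cC$ by its radical is semisimple. If two pairs become isomorphic in $\widetilde{\cC_0}$, they are isomorphic in $\widetilde\cC$: lift the isomorphism and average it over $\bbZ/o$. Decomposing the multiplicity spaces in $\cC_0$ into eigenspaces, we see that every pair is a sum of traceless pairs and pairs $(P[d],\epsilon^k\phi_P)$. The traces on the multiplicity spaces $\Hom_{\cC_0}(P[d],A)$ respect the relations of $\cK(\cC)$, and they prove linear independence. The last assertion follows.
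\end{proof}

\subsection{Lusztig's sheaves with an automorphism}
We use the following form of Lusztig's theorem \cite[12.5, 13.2.11, 14.4]{Lu}.

\smallskip\noindent
(L) There is an isomorphism $\cO'\otimes_\cA{}_\cA\bff\cong\cK(\cQ)$ which takes monomials to the flag complexes with their natural isomorphisms $\phi_0$. Each $b\in\bfB$ is the class of a unique pair $(\cL_b,\phi_b)$ with $\cL_b$ simple perverse. Let $\hat b\in\bfB_Q$ be the class of $\cL_b$. Then $b\mapsto\hat b$ is a bijection from $\bfB$ onto the $a$-fixed elements of $\bfB_Q$. For $i\in\underline i$, we have $b\in\bff\theta_{\underline i}^t$ if and only if $\hat b\in\bff_Q\theta_i^t$.

\smallskip
The isomorphism $\phi_b$ is produced by the recursion which defines $\bfB$. At each step $\cL_b$ occurs with multiplicity one in a complex induced from an earlier pair, and it inherits $\phi_b$ from that complex. By the last assertion of (L), $b^-\eta_\lambda\neq0$ in $L(\lambda)$ if and only if $\hat b^-\eta_\lambda\neq0$ in $L_Q(\lambda)$.

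The parameters \eqref{eq:par} are $a$-invariant. So relabelling weights and strands by $a^{-1}$ defines periodic functors $a^*$ on $\cH$ and $\cU$, compatible with products. The product of a traceless pair with any pair is traceless, so $\cK(\cH)$ and $\cK(\cU)$ are rings.

Two distinct labels in one orbit are not joined by an edge, so their crossing is an involution of degree zero. List the orbit $\underline i$ as a word $i_1\cdots i_s$. The crossings which restore the order of the letters after relabelling make this word an object of $\widetilde\cH$, again denoted by $\underline i$.

\begin{lemma}\label{lem:transport}
The equivalence $\cQ\simeq\cH$ commutes with $a^*$, and the resulting map ${}_\cA\bff\to\cK(\cH)$ is a ring homomorphism with $\theta_{\underline i}\mapsto[\underline i]$.
\end{lemma}

\begin{proof}
In \cite{VV}, the Ext algebra and the KLR algebra are identified through their faithful actions on $\bigoplus_{\mathbf i}H^\bullet_{G_\bfV}(\mathrm{Fl}_{\mathbf i})$. Each summand is the polynomial ring on the Chern classes of the tautological line bundles. Pullback by $a$ relabels $\mathbf i$ and preserves these classes. Hence it relabels the KLR generators.

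Suppose that two adjacent letters of $\mathbf i$ are distinct and not joined by an edge. Exchanging them gives a canonically isomorphic flag variety. This isomorphism induces the KLR crossing, since both act by exchanging two variables. For a monomial $\theta_{\underline i_1}\cdots\theta_{\underline i_r}$, the map $\phi_0$ is a composite of such isomorphisms within each orbit. So the monomial is sent to $[\underline i_1]\cdots[\underline i_r]$. Monomials span $\bff$ and $\cK(\cH)$ is torsion free, which proves the lemma.
\end{proof}

\begin{definition}
For $b=\theta_{\underline i}^{(t)}$, we put $\cE_{\underline i}^{(t)}=(\cL_b,\phi_b)^+$ and $\cF_{\underline i}^{(t)}=(\cL_b,\phi_b)^-$. The underlying $1$-morphisms are $\prod_{i\in\underline i}\cE_i^{(t)}$ and $\prod_{i\in\underline i}\cF_i^{(t)}$.
\end{definition}

\subsection{Commutation relations of functors}
As in \cite[Section 3.3]{LWX}, the terms which are absent from the relations of $\bfU$ turn out to be traceless.

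\begin{proposition}\label{prop:gamma}
There is an algebra homomorphism $\gamma:{}_\cA\dot\bfU\to\cK(\cU)$ such that $\gamma(b^\pm1_\zeta)=[(\cL_b,\phi_b)^\pm1_\zeta]$ for all $b\in\bfB$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:transport}, the relations of $\bfU^+$ and $\bfU^-$ hold. We check the commutator of $E_{\underline i}$ and $F_{\underline j}$.

For $\underline i\neq\underline j$, sideways crossings give an isomorphism $\cE_{\underline i}\cF_{\underline j}1_\zeta\cong\cF_{\underline j}\cE_{\underline i}1_\zeta$. It is an isomorphism of pairs, because the braid relation for three distinct labels has no correction term.

Now let $\underline i=\underline j=\{i_1,\dots,i_s\}$. The polynomial \eqref{eq:par} equals $1$ for two labels of this orbit. So the crossings between strands with distinct labels $i_k,i_l$, in any orientations, satisfy the relations of the symmetric group. The dots, crossings, cups and caps labelled $i_k$ slide through strands labelled $i_l$. These statements are the KLR relations and their mates.

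Let $A$ be a sum of shifts of words in two letters $\cE,\cF$, and let $A_i$ be its copy with label $i$. The crossings make $N(A)=A_{i_1}\cdots A_{i_s}1_\zeta$ an object of $\widetilde\cU$. They also give isomorphisms of pairs
\[
N(\cE\cF)\cong\cE_{\underline i}\cF_{\underline i}1_\zeta,\qquad
N(\cF\cE)\cong\cF_{\underline i}\cE_{\underline i}1_\zeta,\qquad
N(1[d])=(1_\zeta,\mathrm{id})[sd].
\]
The $2^s$ terms in the expansion of $N(A\oplus B)$ are permuted by rotation of the labels, and only two of them are fixed. Hence $[N(A\oplus B)]=[N(A)]+[N(B)]$.

The integer $\zeta_i$ is the same for all $i\in\underline i$, and it is not changed by strands with the other labels of the orbit. So the product of the $s$ copies of \eqref{eq:sl2} is an isomorphism of pairs. For $\zeta_i\geq0$ we obtain
\[
[\cE_{\underline i}\cF_{\underline i}1_\zeta]-[\cF_{\underline i}\cE_{\underline i}1_\zeta]=\sum_{t=0}^{\zeta_i-1}v^{s(\zeta_i-1-2t)}[1_\zeta],
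\]
which is the required relation. The case $\zeta_i\leq0$ is symmetric.

This defines $\gamma$ over $\bbQ(v)$. It is integral because the elements $b_1^+b_2^-1_\zeta$ span ${}_\cA\dot\bfU$.
\end{proof}

In particular, $\cK(\cY)$ is an ${}_\cA\dot\bfU$-module for each $a^*$-stable cyclic quotient $\cY$. We regard $\one$ as the pair $(\one,\mathrm{id})$.

\section{The realization of $\bfU$-modules and their canonical bases}

\subsection{Based maps}
This subsection is algebraic, and we omit the underlines. A linear map is \emph{based} if it sends each canonical basis element to a canonical basis element or to zero. For $J\subset I'$, a subscript $J$ refers to the Cartan submatrix on $J$. Lemmas \ref{lem:dem} and \ref{lem:frame} are variants of results in \cite{FH1,FH2} and \cite{Li,FL2}, respectively. We prove them in the form that we need.

\begin{lemma}\label{lem:based}
\begin{enumerate}
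\item[(a)] Let $M$ be a module \eqref{eq:T}, or its quotient by a submodule spanned by canonical basis elements. Let $c\in M$ be a canonical basis element of weight $\beta$ with $E_jc=0$ for $j\in J$. Then the $\bfU_J$-linear embedding $L_J(\beta)\to M$, $\eta_\beta\mapsto c$, is based.
\item[(b)] Let $N\otimes N'$ and $M\otimes M'$ be modules \eqref{eq:T} for $\bfU_J$ and $\bfU$, respectively. Let $f:N\to M$ be based and $\bfU_J^-$-linear, and let $f':N'\to M'$ be based and $\bfU_J^+$-linear. If $\Theta_\nu$ kills the image of $f\otimes f'$ for all $\nu\notin\bbN[J]$, then $f\otimes f'$ is based.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\Psi$-fixed integral vector whose coefficients are regular at $v=\infty$ has constant coefficients in the canonical basis. It is therefore determined by its value at $\infty$.

In (a), the vectors $b^-c$, $b\in\bfB_J$, are integral and $\Psi$-fixed. The canonical basis of $M$ gives a crystal basis \cite[Chapter 20]{Lu}. The embedding commutes with the Kashiwara operators, and these generate the crystal basis of $L_J(\beta)$ from $\eta_\beta$. So $b^-c$ is regular at $\infty$, and its value there is that of a canonical basis element or zero.

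In (b), the map $f\otimes f'$ commutes with $\Theta$, and hence with $\Psi$. It sends a tensor product of two canonical basis elements to another such product or to zero.
\end{proof}

By (a), the embedding $\chi:L(\beta+\mu)\to L(\beta)\otimes L(\mu)$ is based. We also use the following fact, proved by induction on the degree in the second factor:
\begin{equation}\label{eq:gen}
M\otimes L(\mu)=\bfU^-(M\otimes\eta_\mu).
\end{equation}

An \emph{extremal vector} of $L^-(\lambda)$ is a canonical basis element whose weight is in the Weyl group orbit of $-\lambda$. Kashiwara \cite[Section 8.2]{Ka} proved that $b^-\xi'$ is a canonical basis element or zero, for every extremal vector $\xi'$ and every $b\in\bfB$.

\begin{lemma}\label{lem:dem}
For an extremal vector $\xi'\in L^-(\lambda)$ and $b\in\bfB$, the vector $b^-(\xi'\otimes\eta_\mu)$ is a canonical basis element of $L^-(\lambda)\otimes L(\mu)$ or zero.
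\end{lemma}

\begin{proof}
Choose a dominant $\beta$ with $F_i^{\beta_i+1}\xi'=0$ for all $i$. Then $x^-\eta_\beta\mapsto x^-\xi'$ is a well-defined $\bfU^-$-linear map $f:L(\beta)\to L^-(\lambda)$. It is based by Kashiwara's theorem. By Lemma \ref{lem:based}, the composite $(f\otimes1)\circ\chi$ is based. It is $\bfU^-$-linear by the formula for $\Delta(F_i)$, so it sends $b^-\eta_{\beta+\mu}$ to $b^-(\xi'\otimes\eta_\mu)$.
\end{proof}

Attach a vertex $q$ of type $\mu$ and write $\varpi=\varpi_q$. For a simple highest weight $\bfU^\sharp$-module $M$, let $M^{[t]}$ be the span of the monomials containing $F_q$ exactly $t$ times. The vector $\eta_\varpi$ spans a trivial $\bfU$-module. By Lemma \ref{lem:based}(a) we have based identifications
\[
L^\sharp(\beta)^{[0]}=L(\beta),\qquad L^\sharp(\varpi)^{[1]}=L(\mu),\qquad F_q\eta_\varpi=\eta_\mu .
\]

\begin{lemma}\label{lem:frame}
For each dominant weight $\beta$ of $\bfU$ there is a based isomorphism of $\bfU$-modules $L(\beta)\otimes L(\mu)\to L^\sharp(\beta+\varpi)^{[1]}$ which sends $y^-\eta_\beta\otimes\eta_\mu$ to $F_qy^-\eta_{\beta+\varpi}$ for all $y\in\bff$.
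\end{lemma}

\begin{proof}
The map $\chi$ embeds $L^\sharp(\beta+\varpi)^{[1]}$ into the direct sum of $\bfU$-modules
\[
\bigl(L(\beta)\otimes L(\mu)\bigr)\oplus\bigl(L^\sharp(\beta)^{[1]}\otimes\eta_\varpi\bigr).
\]
Let $\varphi$ be its first component. For $x,y\in\bff$ we have $\varphi(x^-F_qy^-\eta_{\beta+\varpi})=x^-(y^-\eta_\beta\otimes\eta_\mu)$. Hence $\varphi$ commutes with the involutions, and it is surjective by \eqref{eq:gen}.

Let $c$ be a canonical basis element of the source. The value of $\chi(c)$ at $\infty$ is a pure tensor, and distinct $c$ give distinct pure tensors. This tensor is obtained from $\eta_\beta\otimes\eta_\varpi$ by Kashiwara operators $\tilde F_j$, exactly one of which is $\tilde F_q$. For $z\in L(\beta)$, both $z$ and $z\otimes\eta_\varpi$ are killed by $E_q$. Therefore
\[
\tilde F_q(z\otimes\eta_\varpi)=F_q(z\otimes\eta_\varpi)=z\otimes\eta_\mu+v^{-1}\tilde F_qz\otimes\eta_\varpi .
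\]
It follows that the pure tensor lies in the first summand. So $\varphi$ maps the canonical basis injectively into the canonical basis, and $\varphi^{-1}$ is the required map.
\end{proof}

\subsection{Key lemma}\label{sec:key}
Let $J\subset I$ be $a$-stable. Let $\cY$ be an $a^*$-stable cyclic quotient of $\cU1_\kappa$ such that $\cF_j\one=0$ and $\lambda_j:=-\kappa_j\geq0$ for all $j\in J$. By Lemma \ref{lem:full}(b), $\cE_j^{(\lambda_j+1)}\one=0$ for $j\in J$. Hence there is a $\bfU_J$-linear map
\[
\psi_0:L_J^-(\lambda)\to\bbQ(v)\otimes_\cA\cK(\cY),\qquad\xi_\lambda\mapsto[\one].
\]
Choose a sequence $\underline j_1,\underline j_2,\dots$ of orbits in $J$ in which each orbit occurs infinitely often. Starting from $\xi^0=\xi_\lambda$ and $P^0=\one$, define
\[
t_r=\max\bigl(0,-\langle\underline j_r,\wt\xi^{r-1}\rangle\bigr),\qquad
\xi^r=E_{\underline j_r}^{(t_r)}\xi^{r-1},\qquad
P^r=\cE_{\underline j_r}^{(t_r)}P^{r-1}.
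\]
The $\xi^r$ are extremal vectors, the $P^r$ are objects of $\widetilde\cY$, and $\psi_0(\xi^r)=[P^r]$. The functor
\[
\Phi_r:\cQ\to\cY,\qquad\cL\mapsto\cL^-P^r,
\]
commutes with $a^*$, and it induces $x\mapsto x^-[P^r]$ on Grothendieck groups.

\begin{lemma}\label{lem:key}
The subspaces $\bfU_J^-\xi^r$ increase and exhaust $L_J^-(\lambda)$. The functors $\Phi_r$ are full, and their essential images increase.
\end{lemma}

\begin{proof}
We have $\xi^{r-1}=F^{(t_r)}_{\underline j_r}\xi^r$, so the subspaces increase. Since $E_{\underline j_r}\xi^r=0$, the subspace $\bfU_J^-\xi^r$ is stable under $E_{\underline j_r}$. The union is therefore a nonzero submodule.

Now forget $a$. The object $P^r$ is reached from $\one$ by steps $P\mapsto\cE_j^{(t)}P$. At each step $[P]\in K_0(\cY)$ is the image of an extremal vector $\xi'$ with $\langle j,\wt\xi'\rangle=-t<0$, under the map $\psi_0$ for the trivial automorphism. Since $F_j\xi'=0$, we get $[\cF_jP]=0$, and hence $\cF_jP=0$. By Lemma \ref{lem:full}(b) and induction, $P^r$ is full and $P^{r-1}\cong\cF^{(t_r)}_{\underline j_r}P^r$. So the images increase, and $\Phi_r$ is full by Lemma \ref{lem:full}(a).
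\end{proof}

\subsection{The modified quantum group}
We recall three facts from \cite[23.3 and 25.2]{Lu}. Let $\zeta=\mu-\lambda$ with $\lambda,\mu$ dominant.

\smallskip\noindent
(M1) The map $\dot\bfU1_\zeta\to L^-(\lambda)\otimes L(\mu)$, $u\mapsto u(\xi_\lambda\otimes\eta_\mu)$, is onto. Its kernel is the left ideal generated by the $E_{\underline i}^{\lambda_i+1}1_\zeta$ and the $F_{\underline i}^{\mu_i+1}1_\zeta$.

\smallskip\noindent
(M2) This map kills $b_1\diamond_\zeta b_2$ if $b_1^+\xi_\lambda\otimes b_2^-\eta_\mu=0$. Otherwise it sends $b_1\diamond_\zeta b_2$ to the canonical basis element attached to this pure tensor.

\smallskip\noindent
(M3) The difference $b_1\diamond_\zeta b_2-b_1^+b_2^-1_\zeta$ is an $\cA$-linear combination of elements $b_3^+b_4^-1_\zeta$ with $|b_1|-|b_3|=|b_2|-|b_4|\in\bbN[I']\setminus\{0\}$. We call such indices $(b_3,b_4)$ \emph{lower}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
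(1) We first show that, for $b\in\dot\bfB\cap\dot\bfU1_\zeta$, the element $\gamma(b)$ is zero or the class of a pair with indecomposable underlying object.

Expand $\gamma(b)=\sum_{P\in S}z_P[(P,\phi_P)]$ in the basis of Lemma \ref{lem:basis}. Choose an $a$-invariant $\lambda$ so large that Lemma \ref{lem:stable} applies to $S$ and that $b(\xi_\lambda\otimes\eta_\mu)\neq0$, where $\mu=\lambda+\zeta$. We apply Section \ref{sec:key} to the enlarged quiver, with $\cY=\cZ_\lambda$ and $J=I$.

The vector $F_q[\one]$ is killed by $E_{\underline i}^{\lambda_i+1}$, because $E_{\underline i}$ commutes with $F_q$. It is killed by $F_{\underline i}^{\mu_i+1}$, by the Serre relation and $F_{\underline i}[\one]=0$. By (M1) there is a $\bfU$-linear map
\[
\psi:L^-(\lambda)\otimes L(\mu)\to\bbQ(v)\otimes_\cA\cK(\cZ_\lambda),\qquad\xi_\lambda\otimes\eta_\mu\mapsto F_q[\one].
\]
Applying $\bfU^+$, we get $\psi(z\otimes\eta_\mu)=F_q\psi_0(z)$ for all $z\in L^-(\lambda)$.

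By Lemma \ref{lem:based}, the inclusion $L^-(\lambda)\otimes L(\mu)\subset L^{\sharp,-}(\lambda)\otimes L^\sharp(\varpi_q)$ is based, since every monomial containing $F_q$ kills $L^-(\lambda)$. For $x,y\in\bff$ we have
\begin{equation}\label{eq:mono}
(x\theta_qy)^-(\xi^r\otimes\eta_{\varpi_q})=x^-(y^-\xi^r\otimes\eta_\mu).
\end{equation}
The map $\psi$ sends this vector to $x^-F_qy^-[P^r]$. Thus
\begin{equation}\label{eq:psi}
\psi\bigl(c^-(\xi^r\otimes\eta_{\varpi_q})\bigr)=c^-[P^r]\qquad\text{for all }c\in\bff\theta_q\bff .
\end{equation}

The space $\bff\theta_q\bff$ is a sum of homogeneous components of $\bff^\sharp$, so it is spanned by a subset of $\bfB^\sharp$. Let $c$ run over this subset and let $r$ vary. By \eqref{eq:mono}, \eqref{eq:gen} and Lemma \ref{lem:key}, the vectors $c^-(\xi^r\otimes\eta_{\varpi_q})$ span $L^-(\lambda)\otimes L(\mu)$. By Lemma \ref{lem:dem}, each is a canonical basis element or zero. So the canonical basis element $b(\xi_\lambda\otimes\eta_\mu)$ is one of them. For the corresponding $c$ and $r$, equation \eqref{eq:psi} gives
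\[
\sum_{P\in S}z_P[G_\lambda(P,\phi_P)]=bF_q[\one]=c^-[P^r]=[\Phi_r(\cL_c,\phi_c)].
\]

Since $\Phi_r$ is full, $\Phi_r(\cL_c)$ is indecomposable or zero. By Lemmas \ref{lem:stable} and \ref{lem:basis}, the classes on the left are distinct members of a basis of $\cK(\cZ_\lambda)$. Hence at most one $z_P$ is nonzero, and it has the form $\epsilon^kv^d$. This proves the claim.

(2) Apply (1) with the trivial automorphism. Then $\gamma$ is an isomorphism by (U3). So each element of $\dot\bfB_Q$ is the class of an indecomposable object. Since $\dot\bfB_Q$ is a basis of $K_0(\cU)$, every indecomposable object occurs exactly once up to shift. This proves (a).

(3) Return to the general case. For $b=b_1\diamond_\zeta b_2\in\dot\bfB$, let $P_b$ be the indecomposable object with class $\hat b=\hat b_1\diamond_\zeta\hat b_2\in\dot\bfB_Q$. The automorphism acts on $\dot\bfB_Q$ through its action on the three indices. By (a) and (L), the $P_b$ are therefore all the $a^*$-stable indecomposable objects up to shift.

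By (a) and (M3) for $\dot\bfU_Q$, the object $\cL_{b_1}^+\cL_{b_2}^-1_\zeta$ is the sum of one copy of $P_b$ and of shifts of indecomposable objects with lower indices. Define $\phi_b$ by requiring $(P_b,\phi_b)$ to be a summand of
\[
(\cL_{b_1},\phi_{b_1})^+(\cL_{b_2},\phi_{b_2})^-1_\zeta .
\]
Then $\gamma(b_1^+b_2^-1_\zeta)$ is $[(P_b,\phi_b)]$ plus lower terms. By (M3) for $\dot\bfU$, the same holds for $\gamma(b)$. By (1), the lower terms in $\gamma(b)$ vanish. So $\gamma(b)=[(P_b,\phi_b)]$, and Lemma \ref{lem:basis} shows that $\gamma$ becomes an isomorphism over $\cO'$.
\end{proof}

\subsection{The tensor products of lowest and highest weight modules}
Let $T$ be as in \eqref{eq:T}. From now on $Q^\sharp$ is obtained from $Q$ by attaching vertices $p_1,\dots,p_m$ of types $\lambda^1,\dots,\lambda^m$ and vertices $q_1,\dots,q_n$ of types $\mu^1,\dots,\mu^n$. There are no edges between the new vertices. Put
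\[
\varpi^-=\sum_k\varpi_{p_k},\qquad\varpi^+=\sum_l\varpi_{q_l},\qquad\kappa=\varpi^+-\varpi^-,\qquad T^\sharp=L^{\sharp,-}(\varpi^-)\otimes L^\sharp(\varpi^+).
\]
We write $\xi\otimes\eta$ for the generator of $T^\sharp$.

\begin{definition}\label{def:X}
Let $\cY$ be the cyclic quotient of $\cU^\sharp1_\kappa$ killing $\cE_j^{\varpi^-_j+1}1_\kappa$ and $\cF_j^{\varpi^+_j+1}1_\kappa$ for all vertices $j$ of $Q^\sharp$. Let $\cX\subset\cY$ be the full subcategory of sums of shifts of summands of the objects
\begin{equation}\label{eq:obj}
A_{m+n}\cF_{q_n}\cdots A_{m+1}\cF_{q_1}\,A_m\cE_{p_m}\cdots A_1\cE_{p_1}\one,
\end{equation}
where the $A_k$ are words in the $\cE_i,\cF_i$ with $i\in I$.
\end{definition}

The category $\cX$ is stable under $\cU$ and $a^*$. Section \ref{sec:key}, with $J=I\cup\{p_1,\dots,p_m\}$, provides full functors $\Phi_r:\cQ^\sharp\to\cY$. Let $\cQ_r\subset\cQ^\sharp$ be the full subcategory of objects whose image under $\Phi_r$ lies in $\cX$.

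\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) We compute $\cK(\cY)$. Forget $a$ for the moment. By (M1), the classes of the objects $AD$ in \eqref{eq:die} span the kernel of $\dot\bfU^\sharp_Q1_\kappa\to T^\sharp_Q$. By (M2), this kernel is spanned by canonical basis elements. So by Theorem \ref{thm:B}(a), an indecomposable object vanishes in $\cY$ if and only if its class lies in the kernel.

By (M2) and (L), it follows that $P_b$, for $b\in\dot\bfB^\sharp\cap\dot\bfU^\sharp1_\kappa$, vanishes in $\cY$ if and only if $b(\xi\otimes\eta)=0$ in $T^\sharp$. Theorem \ref{thm:B}(b) now gives an isomorphism of modules
\begin{equation}\label{eq:KY}
\cK(\cY)\cong\cO'\otimes_\cA{}_\cA T^\sharp,\qquad[\one]\mapsto\xi\otimes\eta .
\end{equation}
It takes the nonzero classes $[(P_b,\phi_b)]$ bijectively to $\bfB(T^\sharp)$.

(2) We embed $T$ into $T^\sharp$. Let $L^l$ denote simple modules for the subquiver on $I\cup\{q_1,\dots,q_l\}$, and put $\varpi^l=\varpi_{q_1}+\dots+\varpi_{q_l}$. Start with the identity $\iota_0$ of the trivial module. Define $\iota_l$ as the composite
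\[
L(\mu^1)\otimes\dots\otimes L(\mu^l)\longrightarrow L^{l-1}(\varpi^{l-1})\otimes L^{l-1}(\mu^l)\longrightarrow L^l(\varpi^l)\subset L^\sharp(\varpi^+).
\]
The first arrow is the tensor product of $\iota_{l-1}$ and the inclusion, and it is based by Lemma \ref{lem:based}. The second is given by Lemma \ref{lem:frame}. Thus $\iota_l$ is a based $\bfU$-linear embedding, and $\iota_l(z\otimes\eta_{\mu^l})=F_{q_l}\iota_{l-1}(z)$.

Twisting by the Chevalley involution reverses tensor products and preserves canonical bases. So the same construction gives based embeddings
\[
\iota^-_k:L^-(\lambda^k)\otimes\dots\otimes L^-(\lambda^1)\to L^{\sharp,-}(\varpi^-),\qquad\iota_k^-(\xi_{\lambda^k}\otimes z)=E_{p_k}\iota^-_{k-1}(z).
\]
If $\nu$ involves some $q_l$, then $\bfU^{\sharp,-}_\nu$ kills the image of $\iota^-_m$. If $\nu$ involves some $p_k$, then $\bfU^{\sharp,+}_\nu$ kills the image of $\iota_n$. By Lemma \ref{lem:based}(b), the embedding $\iota=\iota_m^-\otimes\iota_n:T\to T^\sharp$ is based.

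For $u_1,\dots,u_{m+n}\in\bfU$, consider the vector
\begin{equation}\label{eq:vec}
u_{m+n}F_{q_n}\cdots u_{m+1}F_{q_1}\,u_mE_{p_m}\cdots u_1E_{p_1}(\xi\otimes\eta).
\end{equation}
It is the image under $\iota$ of the vector obtained by reading $E_{p_k}$ as $z\mapsto\xi_{\lambda^k}\otimes z$ and $F_{q_l}$ as $z\mapsto z\otimes\eta_{\mu^l}$. By \eqref{eq:gen} and its twisted version, the vectors \eqref{eq:vec} span $\iota(T)$.

(3) We prove (a) and (b). By (2) for the trivial automorphism, the classes of the objects \eqref{eq:obj} span the image of $T_Q$. This image is spanned by canonical basis elements. So the indecomposable objects of $\cX$, up to shift, are indexed by $\bfB(T_Q)$, compatibly with $a$.

When the $u_k$ are monomials in the $E_{\underline i},F_{\underline i}$, the vector \eqref{eq:vec} is the class of an object of $\widetilde\cX$. Hence, for $c\in\bfB(T)$, the pair $(P_c,\phi_c)$ which corresponds to $\iota(c)$ under \eqref{eq:KY} lies in $\widetilde\cX$. Taking the class of $P_c$ gives an injection $c\mapsto\hat c$ from $\bfB(T)$ into the $a$-fixed part of $\bfB(T_Q)$.

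By (M2), this injection preserves the degree in the lowest weight half of the tensor product and the degree in the highest weight half. Fix these two degrees. Then both sets are finite, and they are indexed by the pure tensors of $T$ and the $a$-fixed pure tensors of $T_Q$. By (L) they have the same cardinality. So the injection is a bijection, and \eqref{eq:KY} restricts to the isomorphism asserted in (a) and (b).

(4) We prove (c). The image of $\iota_m^-$ lies in $\bfU_J^+\xi=\bigcup_r\bfU^-_J\xi^r$, and $\bfU_J$ acts trivially on $\eta$. By \eqref{eq:gen}, we may take $u_{m+1},\dots,u_{m+n}\in\bfU^-$ in \eqref{eq:vec}. So $\iota(T)$ lies in the increasing union of the spaces $\bfU^{\sharp,-}(\xi^r\otimes\eta)$.

Let $c\in\bfB(T)$. By Lemma \ref{lem:dem}, for all large $r$ there is $b\in\bfB^\sharp$ with
\[
\iota(c)=b^-(\xi^r\otimes\eta)=[\Phi_r(\cL_b,\phi_b)].
\]
Since $\Phi_r$ is full, $\Phi_r(\cL_b)$ is indecomposable. Lemma \ref{lem:basis} gives $\Phi_r(\cL_b,\phi_b)\cong(P_c,\phi_c)$. The same argument for the trivial automorphism shows that the images of the $\cQ_r$ exhaust $\cX$. They increase by Lemma \ref{lem:key}.
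\end{proof}

\subsection{Localizations of Lusztig's sheaves}
Let $m=0$, and take framing spaces $\bfW^1,\dots,\bfW^n$ with dimension vectors $\mu^n,\dots,\mu^1$. In \cite{LWX}, the category $\cQ_{\bfV,\bfW^\bullet}$ is generated by the flag complexes in which the framings occur in this order, with $\bfW^n$ at the end. It is localized at the thick subcategory $\cN_\bfV$ generated by subcategories $\cN_{\bfV,i}$, $i\in I$. In an orientation for which $i$ is a source, $\cN_{\bfV,i}$ consists of the complexes supported where the total map out of $\bfV_i$ is not injective.

\begin{corollary}\label{cor:LWX}
For every $n$, the Grothendieck group of the category $\widetilde{\cQ/\cN}$ of \cite{LWX} is isomorphic to $\cO'\otimes_\cA{}_\cA T$, where $T=L(\mu^1)\otimes\dots\otimes L(\mu^n)$. Its nonzero $a^*$-stable simple perverse sheaves are of the form $\cL_b$ with $b\in\bfB^\sharp$, and the classes of the corresponding pairs $(\cL_b,\phi_b)$ are exactly the elements of $\bfB(T)$.
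\end{corollary}

\begin{proof}
Choose bases of the $\bfW^k$ which are permuted by $a$. A framed representation is then a representation of $Q^\sharp$ of dimension one at each $q_l$. The generating flag complexes are those of type $\boldsymbol\nu^1q_n\cdots\boldsymbol\nu^nq_1$, where the $\boldsymbol\nu^k$ are flag types for $Q$.

A simple perverse sheaf lies in $\cN_\bfV$ only if it lies in some $\cN_{\bfV,i}$. Indeed, the complexes all of whose perverse composition factors have this property form a thick subcategory. A simple Lusztig sheaf $\cL$ lies in $\cN_{\bfV,i}$ if and only if $[\cL]\in\bff_Q^\sharp\theta_i$ \cite[10.3, 14.3]{Lu}. Since the dimension at each $q_l$ is one, we conclude that $\cL\in\cN_\bfV$ if and only if $[\cL]^-\eta=0$, that is, if and only if $\Phi_0(\cL)=0$.

For $m=0$, the vectors \eqref{eq:vec} with all $u_k\in\bfU^-$ span $\iota(T)$, and the same holds for $T_Q$. So every indecomposable object of $\cX$ is a shift of the image under $\Phi_0$ of a simple summand of one of the flag complexes above. Hence $\Phi_0$ matches the bases of the two Grothendieck groups. The element $[\Phi_0(\cL_b,\phi_b)]=b^-\eta$ is a canonical basis element whenever it is nonzero, which proves the statement about bases.

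The isomorphism preserves weights and commutes with the $F_{\underline i}$. Both modules are integrable, so it also commutes with the $E_{\underline i}$.
\end{proof}

\section{Applications and complements}

\subsection{Structure constants}
Let $b\in\dot\bfB$, and let $c,c'$ both lie in $\dot\bfB$ or both lie in $\bfB(T)$. As above, a hat denotes the class of the underlying object, which is a canonical basis element for the symmetric quantum group of $Q$. For $d\in\bbZ$, let $z$ be the coefficient of $v^dc'$ in $bc$, and let $\hat z$ be the coefficient of $v^d\hat c'$ in $\hat b\hat c$.

\begin{corollary}\label{cor:trace}
The integer $z$ is the trace of an operator of order dividing $o$ on a vector space of dimension $\hat z$. In particular $|z|\leq\hat z$. If $o$ is a power of a prime $p$, then $z\equiv\hat z\pmod p$.
\end{corollary}

\begin{proof}
Take the multiplicity space of $P_{c'}[d]$ in $P_bP_c$, with the operator induced by $\phi_b,\phi_c$ and $\phi_{c'}$. By Theorems \ref{thm:A} and \ref{thm:B} and the proof of Lemma \ref{lem:basis}, it has dimension $\hat z$ and trace $z$. The eigenvalues are powers of $\epsilon$. If $o>1$ is a power of $p$, then $(1-\epsilon)\bbZ[\epsilon]\cap\bbZ=p\bbZ$.
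\end{proof}

For the multiplication in $\dot\bfU_Q$, the inequality $\hat z\geq0$ is the theorem of \cite{FH3}. For $\bff$, the interpretation by traces is Lusztig's, and reductions modulo $p$ are studied in \cite{MSZ}.

\subsection{The order of the factors}
Let $M=M_1\otimes\dots\otimes M_N$, where each factor is $L(\lambda)$ or $L^-(\lambda)$ for some dominant $\lambda\neq0$. The formula for $\Psi$ still makes sense on formal sums of pure tensors. Order the pure tensors of a given total degree as follows: $t'<t$ if, for every $k$, the degree of the first $k$ factors drops by an element of $\bbN[I']$ in passing from $t$ to $t'$, and at least one drop is nonzero. This order has finite intervals.

A canonical basis of $M$, even if infinite sums are allowed, would be a family of $\Psi$-fixed vectors whose matrix $Y$ in terms of the pure tensors is unitriangular for this order, with entries in $\cA$. The obstacle is the integrality of $\Theta$. Bao and Wang \cite{BW} overcome it for the order \eqref{eq:T}. It cannot be overcome for any other order.

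\begin{theorem}\label{thm:order}
Let $C$ be indecomposable and not of finite type. For nonzero dominant $\lambda$ and $\mu$, the matrix of $\Theta$ on the pure tensors of $L(\mu)\otimes L^-(\lambda)$ has an entry outside $\cA$. Consequently $M$ has a canonical basis if and only if it is of the form \eqref{eq:T}.
\end{theorem}

\begin{proof}
If $M$ has a canonical basis, then the matrix $Y\overline Y^{-1}$ of $\Psi$ has entries in $\cA$. Its entries between pure tensors which agree outside the places $k,k+1$ are those of $\Theta$ on $M_k\otimes M_{k+1}$. So it suffices to prove the first assertion. Suppose that $\Theta$ is integral on $L(\mu)\otimes L^-(\lambda)$. We omit the underlines.

(1) Let $G_\nu$ be the Gram matrix of $\bfB\cap\bff_\nu$ for Lusztig's bilinear form. We show that $G_\nu^{-1}$ has entries in $\cA$ for all $\nu$.

Call a dominant weight $\beta$ \emph{good} if $\Theta$ is integral on $L(\beta)\otimes L^-(\lambda)$. If $\beta,\beta'$ are good, the formula for $(\Delta\otimes1)\Theta$ in \cite[4.2]{Lu} shows that $\Theta$ is integral on $(L(\beta)\otimes L(\beta'))\otimes L^-(\lambda)$. Integrality passes to submodules of the first factor which are spanned by canonical basis elements, and to the corresponding quotients. Hence $\beta+\beta'$ is good.

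If $\beta$ is good and $\beta_i>0$, then $F_i\eta_\beta\otimes\eta_\beta$ gives a canonical basis element of $(L(\beta)\otimes L(\beta))/\chi(L(2\beta))$ which is killed by all $E_j$. By Lemma \ref{lem:based}(a), the weight $2\beta-\alpha_i$ is good. It is positive at every neighbour of $i$. Since $C$ is indecomposable, there are good weights with all coordinates arbitrarily large.

By symmetry we can then enlarge $\lambda$ as well. For large $\lambda$ and $\mu$, the coefficients of $\Theta_\nu(\eta_\mu\otimes\xi_\lambda)$ are the entries of $G_\nu^{-1}$, up to a sign and a power of $v$ \cite[4.1.2]{Lu}. This proves the claim.

(2) By almost orthonormality, $D_\nu=\det G_\nu^{-1}$ is now a polynomial in $v^{-1}$ with constant term $1$. Put $d(\nu)=\frac12\nu\cdot\nu+\sum_is_i\nu_i$, and let $\sigma$ be the anti-involution of $\bff$ fixing the $\theta_i$.

The pairing of two monomials of degree $\nu$ is $\prod_i(1-v^{-2s_i})^{-\nu_i}$ times a sum over the matchings of their letters, in which each inversion of two letters $i,j$ contributes a factor $v^{i\cdot j}$. Reversing one monomial exchanges inversions and non-inversions. This gives
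\[
\overline{(x,y)}=(-1)^{\sum_i\nu_i}\,v^{-d(\nu)}(\bar x,\sigma\bar y)\qquad(x,y\in\bff_\nu).
\]
Taking determinants, we find that $D_\nu$ has degree $d(\nu)\dim\bff_\nu$ in $v^{-1}$.

If $C$ is of indefinite type, there is $\nu\in\bbN[I']$ with $\nu\cdot\nu<0$ \cite[Theorem 4.3]{Kac}. Then $d$ is negative on large multiples of $\nu$, a contradiction. So $C$ is affine. Let $\delta$ be the minimal positive imaginary root.

(3) We show that $G_\nu^{-1}$ vanishes at $v=1$ for $\nu\neq0$. Let $\bff^*$ be the $\cA$-lattice dual to ${}_\cA\bff$. By (1), $\bff^*\subset{}_\cA\bff$. We claim that $\bff^*_\nu\subset(v-1){}_\cA\bff$.

This is clear if $\nu$ is a simple root. Otherwise let $x\in\bff^*_\nu$. The derivations ${}_ir$ and $r_i$ of \cite[1.2.13]{Lu} send $x$ into $(1-v^{-2s_i})\bff^*_{\nu-i}$. By induction and \cite[3.1.6]{Lu}, $E_ix^-\eta_\beta\in(v-1){}_\cA L(\beta)$ for all $i$ and all dominant $\beta$. The specialization of $L(\beta)$ at $v=1$ is a simple module for the Kac--Moody algebra. So $x^-\eta_\beta$ vanishes at $v=1$. Taking $\beta$ large proves the claim.

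(4) By \cite[Theorem 3.13]{BN}, the lattice ${}_\cA\bff_\delta$ has a PBW basis which is unitriangular with respect to the canonical basis. It consists of $\mult(\delta)\geq1$ imaginary root vectors and of monomials in the divided powers of real root vectors. By \cite[40.2.4]{Lu}, the monomial with exponents $(k_\beta)$ is orthogonal to all the other basis vectors, and the inverse of its norm is $\prod_\beta\prod_{t=1}^{k_\beta}(1-v^{-t\,\beta\cdot\beta})$.

Thus $D_\delta=D'D''$, where $D''$ is the product of these inverse norms and $D'$ is the determinant of the imaginary block of the inverse Gram matrix. By (1), $D'$ is a polynomial in $v^{-1}$ with constant term $1$. By (3), $D'(1)=0$. Therefore
\begin{equation}\label{eq:ineq}
\sum_{(k_\beta)}\sum_\beta(\beta\cdot\beta)\binom{k_\beta+1}2=\deg D''<d(\delta)\dim\bff_\delta .
\end{equation}

Finally, let $R=\prod_{\beta>0}(1-e^\beta)^{\mult\beta}$, so that $R^{-1}=\sum_\nu\dim\bff_\nu\,e^\nu$. Define operators by $\square e^\nu=(\nu\cdot\nu)e^\nu$ and $\partial e^\nu=(\sum_is_i\nu_i)e^\nu$. The denominator identity $R=\sum_w\pm e^{\rho-w\rho}$ \cite[10.4]{Kac} gives $\square R=2\partial R$. By the Leibniz rule,
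\[
\bigl(\tfrac12\square+\partial\bigr)R^{-1}=-R^{-1}\,\square\log R=R^{-1}\sum_{\beta>0}\mult(\beta)\,(\beta\cdot\beta)\frac{e^\beta}{(1-e^\beta)^2}.
\]
The imaginary roots contribute nothing to the last sum. Comparing the coefficients of $e^\delta$ shows that the two ends of \eqref{eq:ineq} are equal. This contradiction completes the proof.
\end{proof}

\end{document}
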